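\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\BB}{\mathfrak B}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\hB}[2]{\tilde B^{\frac{#1}{2},\frac{#2}{2}}}

\begin{document}

\title[Compressible flow of liquid crystals: a short proof]
{A Short Proof of Global Well-Posedness for the Three-Dimensional
Compressible Flow of Liquid Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compressible nematic liquid crystal system in $\R^3$ is studied near a
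constant equilibrium. A short proof is given of the theorem of Hu and Wu that
small data in critical Besov spaces generate a unique global strong solution.
It rests on one stability estimate in a norm weaker than the critical one.
Applied to two solutions with the same data, this estimate gives uniqueness.
Applied to a solution and its own translates, it gives the critical a priori
bound.
\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal flows like a fluid, while its elongated molecules keep
a locally preferred direction. A simplified model for its compressible motion in
$\R^3$ is
\begin{equation}\label{e1}
\left\{
\begin{aligned}
&\partial_t\rho+\Dv(\rho u)=0,\\
&\partial_t(\rho u)+\Dv(\rho u\otimes u)-\A u+\nabla P(\rho)
 =-\xi\Dv\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2I\big),\\
&\partial_td+u\cdot\nabla d=\theta\big(\Delta d+|\nabla d|^2d\big).
\end{aligned}
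\right.
\end{equation}
Here $\rho$ is the density, $u\in\R^3$ the velocity and $d\in S^2$ the director.
We write $\A=\mu\Delta+(\mu+\lambda)\nabla\Dv$ and
$(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The pressure $P$ is
smooth on $(0,\infty)$, and we assume
\[
\xi>0,\qquad\theta>0,\qquad\mu>0,\qquad\nu:=2\mu+\lambda>0,\qquad
\gamma:=P'(1)>0 .
\]
This covers the physical range $\mu>0$, $2\mu+3\lambda\ge0$ and every smooth,
strictly increasing, convex pressure. The initial condition is
\begin{equation}\label{ic}
(\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0),\qquad |d_0|=1 .
\end{equation}

The model descends from the theory of Ericksen \cite{Er} and Leslie \cite{Le},
as simplified by Lin \cite{Lin}. For incompressible flow, Wang \cite{W} obtained
global solutions from small data in $BMO^{-1}\times BMO$. For compressible flow,
local strong solutions were constructed by Huang, Wang and Wen \cite{HWW}.

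Up to a change of pressure law, \eqref{e1} is preserved by the scaling
$(\rho,u,d)\mapsto(\rho,lu,d)(l^2t,lx)$. When $d$ is constant, Danchin \cite{D}
proved global well-posedness near equilibrium in Besov spaces that are critical
for this scaling. Hu and Wu \cite{HW} extended his result to \eqref{e1}. Bie,
Cui, Wang and Yao \cite{BCWY} later weakened the low frequency assumption on
$d_0$ and treated other dimensions. For the Navier--Stokes part, the linear
analysis has been streamlined by Haspot's effective velocity \cite{H} and by the
use of one Lyapunov functional for all frequencies, as in Danchin and Mucha
\cite{DM}. These proofs share a plan: an a priori estimate at the critical
regularity, a construction of solutions, and a separate estimate on differences
for uniqueness. Lagrangian coordinates merge these steps locally in time
\cite{DL}, and globally in bounded domains \cite{DT}.

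We show that the theorem of Hu and Wu needs no separate estimate at the critical
regularity. The reason is that, for $U=(\rho-1,u,d-\hat d)$, the critical norm is
controlled by $\|U\|_X+\|\nabla U\|_X$, where $X$ is a weaker norm in which small
solutions depend on their data in a Lipschitz way, uniformly in time. Comparing
$U$ with the zero solution bounds $\|U\|_X$. Comparing $U$ with its translates,
which are also solutions, bounds $\|\nabla U\|_X$. Thus the estimate needed for
uniqueness also gives global existence.

Working only in $X$ shortens the rest of the argument. Convection is a
perturbation in the equations for $u$ and $d$, so commutators arise only for the
density and only at regularity $\frac12$, where they follow from Young's
inequality. We use no paraproducts, no composition theorem in Besov spaces, no
Helmholtz decomposition and no local well-posedness theory. Apart from textbook
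inequalities and the Cauchy--Lipschitz theorem, the only result quoted without
proof is the Aubin--Lions--Simon lemma.

Several ingredients are borrowed. Deducing regularity from stability and
translation invariance is the classical way to obtain $BV$ bounds from
Kruzhkov's $L^1$ contraction \cite{K}; we have not seen it used for the present
problem. The functional in Section 4, and the recovery of parabolic smoothing
from it, go back to \cite{D}. We take the functional in the form of \cite{DM},
applied to the whole velocity rather than its potential part. Its auxiliary
variable is a linear version of the Bresch--Desjardins velocity \cite{BD}.
Estimating differences with the loss of one derivative is standard \cite{D,HW},
as is the Friedrichs approximation in Section 5. The two lemmas of Section 2 are
of a well-known type (see \cite[Chapter 2]{BCD}).

Section 2 contains the notation and these two lemmas. The theorem is stated in
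Section 3, and the linear estimate is proved in Section 4. Stability and global
existence follow in Section 5, and uniqueness in Section 6.

\section{Preliminaries}

Constants, including those implicit in $\lesssim$ and $\approx$, depend only on
$\mu,\lambda,\xi,\theta$ and $P$. In particular, they do not depend on time. We
write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $(\cdot|\cdot)$ for the $L^2$
inner product, and $L^p_T(Y)$ for $L^p(0,T;Y)$.

Fix a smooth radial function $\psi\ge0$, supported in
$\{\frac12\le|\zeta|\le2\}$, with $\sum_{q\in\mathbb Z}\psi(2^{-q}\zeta)=1$ for
$\zeta\ne0$. Put $\Delta_q=\psi(2^{-q}D)$ and $f_q=\Delta_qf$. We have
$\|\nabla f_q\|_2\approx2^q\|f_q\|_2$. If $\hat\phi$ is supported in
$\{|\zeta|\le2^{q+1}\}$ and $p_1\le p_2$, Bernstein's inequality states that
$\|\phi\|_{p_2}\lesssim2^{3q(1/p_1-1/p_2)}\|\phi\|_{p_1}$.

\begin{Definition}
The hybrid and homogeneous Besov norms are
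\[
\|f\|_{\tilde B^{s,t}}=\sum_{q\le0}2^{qs}\|f_q\|_2+\sum_{q>0}2^{qt}\|f_q\|_2,
\qquad \|f\|_{B^s}=\|f\|_{\tilde B^{s,s}} .
\]
We denote by $B=B^{\frac12}$ the space of tempered distributions $f=\sum_qf_q$
with finite $B^{\frac12}$ norm, and we set
\[
\|f\|=\sum_q2^{q/2}\|f_q\|_2,\qquad
\|f\|_*=\sum_q\omega_q\|f_q\|_2,\qquad \omega_q=\frac{2^{q/2}}{1+2^q}.
\]
\end{Definition}

All our unknowns belong to $B$, and the other norms only measure them, so no
quotient by polynomials is needed. We write $L^p_T(B_*)$ when $\|\cdot\|_*$ is
used. Note that $\omega_q\le2^{|q-l|/2}\omega_l$ and
\begin{equation}\label{split}
\|f\|\approx\|f\|_*+\|\nabla f\|_* .
\end{equation}
Clearly $B\subset\dot H^{\frac12}$. For $f\in B$, Bernstein's inequality gives
\begin{equation}\label{emb}
\|f\|_3\lesssim\|f\|,\qquad
\|f\|_M:=\|f\|_\infty+\|\nabla f\|_3\lesssim\|\nabla f\| .
\end{equation}

\begin{Lemma}\label{prod}
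Let $f,g\in B$, and let $G$ be any function with $\|G\|_M<\infty$. Then
\begin{gather}
\|Gf\|\lesssim\|G\|_M\|f\|,\qquad\|Gf\|_*\lesssim\|G\|_M\|f\|_*,\label{p1}\\
\|fg\|_*\lesssim\|\nabla f\|_*\|g\|.\label{p2}
\end{gather}
\end{Lemma}

\begin{proof}
For $q\ge l$ and $\phi\in L^2$,
\[
\|\Delta_q(G\phi_l)\|_2
\lesssim2^{-q}\big(\|G\|_\infty\|\nabla\phi_l\|_2+\|\nabla G\|_3\|\phi_l\|_6\big)
\lesssim2^{l-q}\|G\|_M\|\phi\|_2 .
\]
Taking adjoints, we see that for all $q,l$ the operator $\Delta_qG\Delta_l$ has
norm $\lesssim2^{-|q-l|}\|G\|_M$ on $L^2$. Since
$f=\sum_l\Delta_l(f_{l-1}+f_l+f_{l+1})$ in $L^3$,
\[
\|\Delta_q(Gf)\|_2\lesssim\|G\|_M\sum_l2^{-|q-l|}\|f_l\|_2 .
\]
The weights $2^{q/2}$ and $\omega_q$ change by a factor at most $2^{|q-l|/2}$
between $l$ and $q$, so summation gives \eqref{p1}.

For \eqref{p2}, fix $l$. We have
$\|\Delta_q(f_lg)\|_2\lesssim2^q\|f_lg\|_{6/5}\le2^q\|f_l\|_2\|g\|_3$, whence
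\[
\sum_{q\le l}\omega_q\|\Delta_q(f_lg)\|_2\lesssim\omega_l2^l\|f_l\|_2\|g\| .
\]
By \eqref{p1} and $\|f_l\|_M\lesssim2^{3l/2}\|f_l\|_2$, we also have
\[
\sum_{q>l}\omega_q\|\Delta_q(f_lg)\|_2\le\omega_l2^{-l/2}\|f_lg\|
\lesssim\omega_l2^l\|f_l\|_2\|g\| .
\]
Summing over $l$ proves \eqref{p2}.
\end{proof}

\begin{Lemma}\label{comm}
Let $T_q=\chi(2^{-q}D)$ with $\chi\in C_c^\infty(\R^3)$. If $v\in W^{1,\infty}$
and $f,\nabla f\in B$, then
\[
\sum_q2^{q/2}\big\|[T_q,v\cdot\nabla]f\big\|_2\le C_\chi\|\nabla v\|_\infty\|f\| .
\]
\end{Lemma}

\begin{proof}
The kernel of $T_q$ is $K_q=2^{3q}K(2^q\cdot)$ with $K$ a Schwartz function, and
\begin{align*}
[T_q,v\cdot\nabla]f_l(x)
&=\int K_q(x-y)\,(v(y)-v(x))\cdot\nabla f_l(y)\,dy\\
&=\int\big\{\nabla K_q(x-y)\cdot(v(y)-v(x))-K_q(x-y)\Dv v(y)\big\}f_l(y)\,dy .
\end{align*}
Use $|v(y)-v(x)|\le\|\nabla v\|_\infty|x-y|$ and Young's inequality in each line.
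This gives
\[
\big\|[T_q,v\cdot\nabla]f_l\big\|_2
\le C_\chi\min\{2^{l-q},1\}\|\nabla v\|_\infty\|f_l\|_2 .
\]
Since $\sum_q2^{q/2}\min\{2^{l-q},1\}\lesssim2^{l/2}$, the lemma follows.
\end{proof}

\section{Reformulation of the System and Main Result}

Fix $\hat d\in S^2$, and put $a=\rho-1$, $n=d-\hat d$ and $U=(a,u,n)$. The size of
the data is measured by
\[
E(U)=\|a\|_{\hB13}+\|u\|_{B^{\frac12}}+\|n\|_{\hB13}.
\]

\begin{Definition}
The space $\BB_T$ consists of those $U:[0,T]\to B$ that are continuous for the
norm $E$ and for which
\begin{align*}
\|U\|_{\BB_T}={}&\|a\|_{L^\infty_T(\hB13)}+\|u\|_{L^\infty_T(B^{\frac12})}
+\|n\|_{L^\infty_T(\hB13)}\\
&+\|a\|_{L^1_T(\hB53)}+\|u\|_{L^1_T(B^{\frac52})}+\|n\|_{L^1_T(\hB57)}
\end{align*}
is finite. We write $\BB$ when the time interval is $[0,\infty)$.
\end{Definition}

This is the space $\BB^{\frac32}$ of \cite{HW}. A strong solution is a solution
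in the sense of distributions with $U$ in this space.

\begin{Theorem}[Hu--Wu \cite{HW}]\label{MT}
There are constants $\eta,\Gamma>0$ with the following property. Let
$\hat d\in S^2$, $|d_0|=1$, and
\[
U_0=(\rho_0-1,u_0,d_0-\hat d)\in\hB13\times B^{\frac12}\times\hB13,
\qquad E(U_0)\le\eta .
\]
Then \eqref{e1}--\eqref{ic} has exactly one global solution with
$U=(\rho-1,u,d-\hat d)\in\BB$. It satisfies $|d|=1$ and
$\|U\|_{\BB}\le\Gamma E(U_0)$.
\end{Theorem}

Divide the momentum equation by $\rho$, and note that the $i$th component of
$\Dv(\nabla d\odot\nabla d-\frac12|\nabla d|^2I)$ is
$\partial_in\cdot\Delta n$. The system becomes
\begin{equation}\label{e2}
\partial_tU+\LL U=\N(U),\qquad
\LL U=(\Dv u,\ \gamma\nabla a-\A u,\ -\theta\Delta n),
\end{equation}
where the components of $\N$ are
\begin{align*}
\N_1&=-u\cdot\nabla a-a\Dv u,\\
\N_2&=-u\cdot\nabla u+\Big(\gamma-\frac{P'(1+a)}{1+a}\Big)\nabla a
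-\frac{\xi}{1+a}(\nabla n)^{\top}\Delta n-\frac a{1+a}\A u,\\
\N_3&=-u\cdot\nabla n+\theta|\nabla n|^2(\hat d+n).
\end{align*}
Let $Z=(a,u,n,\nabla n)$. Apart from $\frac a{1+a}\A u$, each term of $\N$ is a
sum of products $G\,Z\,\nabla Z$. By this we mean a smooth function $G$ of
$(a,n)$, times a component of $Z$, times a component of $\nabla Z$. In $\N_2$ the
coefficients $G$ depend on $a$ only.

The Cauchy--Schwarz inequality gives
$\|a\|_{B^{3/2}}^2\le\|a\|_{\hB13}\|a\|_{\hB53}$ and
$\|f\|_{B^s}^2\le\|f\|_{B^{s-1}}\|f\|_{B^{s+1}}$. Therefore
\begin{equation}\label{strong}
\|(Z,\nabla a)\|_{L^\infty_T(B)}+\|\nabla Z\|_{L^2_T(B)}
+\|\nabla^2u\|_{L^1_T(B)}\lesssim\|U\|_{\BB_T}.
\end{equation}
By \eqref{emb} we can fix $r_0\in(0,1]$ such that $\|U\|_{\BB_T}\le r_0$ implies
$|a|,|n|\le\frac12$. For such $U$, the chain rule gives $\|G\|_M\lesssim1$ for
each coefficient $G$. Hence, by \eqref{p1} and \eqref{emb},
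\begin{equation}\label{NL1}
\int_0^T\|\N(U)\|\,dt\lesssim
\int_0^T\big(\|\nabla Z\|^2+\|\nabla a\|\|\nabla^2u\|\big)dt\lesssim1 .
\end{equation}
If $T<\infty$, then also $\LL U\in L^1_T(B)$. In the same way, all terms of
\eqref{e1} other than the time derivatives lie in $L^1_T(L^3)$. A solution of
either system is thus absolutely continuous in $t$ for almost every $x$, which
justifies the Leibniz rule. So \eqref{e1} and \eqref{e2} are equivalent whenever
$\|U\|_{\BB_T}\le r_0$.

We treat \eqref{e2} together with its Friedrichs approximations. Let $J_k$ be the
Fourier multiplier whose symbol is the indicator function of
$\{1/k\le|\zeta|\le k\}$. With $J$ denoting either some $J_k$ or the identity,
consider
\begin{equation}\label{eJ}
\partial_tU+\LL U=J\N(U),\qquad U=JU .
\end{equation}
The operator $J$ is an orthogonal projection in $L^2$. It commutes with
translations, derivatives and $\Delta_q$, and does not increase any Besov norm
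above. No constant below depends on $J$.

\section{Uniform Estimate for a Linearized System with Convection}

We first define the weak norms. Put $\kappa_q=\min\{1,4^q\}$ and
$\langle\phi\rangle_\kappa=\|\phi\|_{L^\infty_T(L^2)}+\kappa\|\phi\|_{L^1_T(L^2)}$,
and let
\begin{align*}
[U]&=\|a\|+\|u\|_*+\|n\|,\\
\|U\|_{X_T}&=\sum_q\Big(2^{q/2}\langle a_q\rangle_{\kappa_q}
+\omega_q\langle u_q\rangle_{4^q}+2^{q/2}\langle n_q\rangle_{4^q}\Big).
\end{align*}
Let $\|U\|_{X^1_T}$ be the same sum with the $q$th term multiplied by $1+2^q$.
Comparing weights for $q\le0$ and for $q>0$, we find the relations on which the
proof is based:
\begin{equation}\label{key}
E(U)\approx[U]+[\nabla U],\qquad
\|U\|_{\BB_T}\le\|U\|_{X^1_T}\approx\|U\|_{X_T}+\|\nabla U\|_{X_T}.
\end{equation}
Since $\kappa^{1/2}\|\phi\|_{L^2_T(L^2)}\le\langle\phi\rangle_\kappa$ and
$2^q\omega_q\le2^{q/2}\kappa_q^{1/2}$, we also have
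\begin{equation}\label{weak}
\|(a,n)\|_{L^\infty_T(B)}+\|\nabla Z\|_{L^2_T(B_*)}
+\|\nabla^2u\|_{L^1_T(B_*)}\lesssim\|U\|_{X_T}.
\end{equation}
Here the contribution of $n$ to $\|\nabla Z\|_*$ is equivalent to $\|\nabla n\|$,
by \eqref{split}.

\begin{Proposition}\label{lin}
There is $r_1>0$ with the following property. Let $T<\infty$,
$F=(f,g,h)\in L^1_T(B)$, and $v\in L^\infty_T(B)$ with
$\|\nabla v\|_{L^2_T(B)}+\|\nabla^2v\|_{L^1_T(B)}\le r_1$. If
$U=JU\in C([0,T];B)$ satisfies $\nabla U\in L^2_T(B)$ and
\begin{equation}\label{le}
\partial_tU+\LL U=J(f-v\cdot\nabla a,\ g,\ h),
\end{equation}
then
\[
\|U\|_{X_T}\lesssim[U(0)]+\int_0^T[F]\,dt .
\]
\end{Proposition}

\begin{proof}
The right side of \eqref{le} lies in $L^1_T(B)$, so each block $U_q$ is absolutely
continuous with values in $L^2$. For $y,e\ge0$ and a fixed $c>0$, we shall use
the implication
\begin{equation}\label{ode}
\tfrac12(y^2)'+c\kappa y^2\le ey\quad\Longrightarrow\quad
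\sup_{[0,T]}y+\kappa\int_0^Ty\,dt\lesssim y(0)+\int_0^Te\,dt .
\end{equation}
To see it, divide by $(y^2+\ep)^{1/2}$, integrate, and let $\ep\to0$.

\textbf{Step 1: Energy identity.}
Put $b=f-v\cdot\nabla a$ and $w=u+\nu\nabla a$. Since
$\A=\nu\nabla\Dv-\mu\curl\curl$,
\begin{align*}
\partial_ta_q+\Dv u_q&=Jb_q,\\
\partial_tu_q-\A u_q+\gamma\nabla a_q&=Jg_q,\\
\partial_tw_q+\mu\curl\curl u_q+\gamma\nabla a_q&=J(g_q+\nu\nabla b_q).
\end{align*}
Define $y_q^2=2\gamma\|a_q\|_2^2+\|u_q\|_2^2+\|w_q\|_2^2$, so that
$y_q\approx(1+2^q)\|a_q\|_2+\|u_q\|_2$. Test the three equations with
$2\gamma a_q$, $u_q$ and $w_q$, and add. The projection $J$ disappears and the
terms $(\nabla a_q|u_q)$ cancel, which leaves
\begin{equation}\label{energy}
\begin{split}
\tfrac12(y_q^2)'&+\gamma\nu\|\nabla a_q\|_2^2+\nu\|\Dv u_q\|_2^2
+2\mu\|\curl u_q\|_2^2\\
&=2\gamma(b_q|a_q)+\nu(\nabla b_q|w_q)+(g_q|u_q+w_q).
\end{split}
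\end{equation}
The dissipation on the left is
$\gtrsim4^q(\|a_q\|_2^2+\|u_q\|_2^2)\gtrsim\kappa_qy_q^2$.

\textbf{Step 2: Convection.}
Let
\[
c_q=\big\|[\Delta_q,v\cdot\nabla]a\big\|_2
+\big\|[2^{-q}\nabla\Delta_q,v\cdot\nabla]a\big\|_2
+\|\nabla v\|_\infty\|a_q\|_2 .
\]
Lemma \ref{comm} gives $\sum_q2^{q/2}c_q\lesssim\|\nabla v\|_\infty\|a\|$. We
commute $v\cdot\nabla$ with $\Delta_q$ and with $\nabla\Delta_q$, and use
$(v\cdot\nabla\phi|\phi)=-\frac12\int|\phi|^2\Dv v$ for $\phi=a_q$ and
$\phi=\nabla a_q$. This yields
\begin{align*}
|(\Delta_q(v\cdot\nabla a)|a_q)|&\lesssim c_qy_q,\\
|(\nabla\Delta_q(v\cdot\nabla a)|w_q)|
&\lesssim2^qc_qy_q+|((v\cdot\nabla)\nabla a_q|u_q)|
\lesssim2^q\big(c_q+\|v\|_\infty\|u_q\|_2\big)y_q .
\end{align*}
The right side of \eqref{energy} is therefore $\lesssim e_qy_q$, where
\[
e_q=(1+2^q)(\|f_q\|_2+c_q)+\|g_q\|_2+2^q\|v\|_\infty\|u_q\|_2 .
\]
By \eqref{ode},
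\begin{equation}\label{damp}
(1+2^q)\langle a_q\rangle_{\kappa_q}+\langle u_q\rangle_{\kappa_q}
\lesssim y_q(0)+\int_0^Te_q\,dt .
\end{equation}

\textbf{Step 3: Smoothing and summation.}
Test the equations for $u_q$ and $n_q$ with $u_q$ and $n_q$ respectively. Then
\eqref{ode} gives
\begin{align*}
\langle u_q\rangle_{4^q}&\lesssim\|u_q(0)\|_2
+\int_0^T\big(\|g_q\|_2+2^q\|a_q\|_2\big)dt,\\
\langle n_q\rangle_{4^q}&\lesssim\|n_q(0)\|_2+\int_0^T\|h_q\|_2\,dt .
\end{align*}
For $q>0$ we have $\kappa_q=1$, so \eqref{damp} bounds the right side of the
first line. For $q\le0$ we have $\kappa_q=4^q$. In both cases \eqref{damp} holds
with $\langle u_q\rangle_{4^q}$ in place of $\langle u_q\rangle_{\kappa_q}$.
Multiply it by $\omega_q$, add $2^{q/2}$ times the bound for $n_q$, and sum:
\[
\|U\|_{X_T}\lesssim[U(0)]
+\int_0^T\big([F]+\|\nabla v\|_\infty\|a\|+\|v\|_\infty\|\nabla u\|_*\big)dt .
\]
The right side is finite by hypothesis. By \eqref{emb} and \eqref{weak}, its last
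two terms contribute $\lesssim r_1\|U\|_{X_T}$. They are absorbed when $r_1$ is
small.
\end{proof}

\section{Global Existence Near Equilibrium}

We begin with the stability estimate.

\begin{Proposition}\label{stab}
There is $r\in(0,r_0]$ such that, for every $T<\infty$, any two solutions
$U,U'\in\BB_T$ of \eqref{eJ} with $\|U\|_{\BB_T},\|U'\|_{\BB_T}\le r$ satisfy
\[
\|U-U'\|_{X_T}\lesssim[U(0)-U'(0)] .
\]
\end{Proposition}

\begin{proof}
Write $\dl U=U-U'$, and similarly for the other quantities. Set
\[
\alpha(t)=\|\nabla Z\|+\|\nabla Z'\|,\qquad
\beta(t)=\|\nabla^2u\|+\|\nabla^2u'\| .
\]
By \eqref{strong},
\begin{equation}\label{ab}
\|\alpha\|_{L^2(0,T)}+\|\beta\|_{L^1(0,T)}\lesssim r,\qquad
\|\nabla(a,n,a',n')\|\lesssim\min\{\alpha,r\}.
\end{equation}
The difference $\dl U$ solves \eqref{le} with $v=u$, $g=\N_2(U)-\N_2(U')$ and
\begin{align*}
f&=-\dl u\cdot\nabla a'-a'\Dv\dl u-\dl a\Dv u,\\
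h&=-\dl u\cdot\nabla n'-u\cdot\nabla\dl n
+\theta\big(\nabla(n+n'):\nabla\dl n\big)(\hat d+n)+\theta|\nabla n'|^2\dl n .
\end{align*}
For small $r$, the hypotheses of Proposition \ref{lin} follow from \eqref{p1},
\eqref{strong} and \eqref{NL1}.

By \eqref{p1} and \eqref{emb},
\[
\|f\|+\|h\|\lesssim\|\nabla(a',n')\|\,\|\nabla\dl u\|+\beta\|\dl a\|
+\alpha\|\nabla\dl n\|+\alpha^2\|\dl n\| .
\]
By \eqref{split} and \eqref{ab}, the first term on the right is
$\lesssim\alpha\|\nabla\dl u\|_*+r\|\nabla^2\dl u\|_*$.

To estimate $g$, write $G(a)-G(a')=\tilde G\,\dl a$. The function $\tilde G$ is
smooth in $(a,a')$, so $\|\tilde G\|_M\lesssim1$ by the chain rule. Then $g$ is a
linear combination of expressions
\begin{align*}
\dl(G\,Z\,\nabla Z)&=G\,\dl Z\,\nabla Z+G\,Z'\,\nabla\dl Z
+\tilde G\,\dl a\,Z'\,\nabla Z',\\
\dl\Big(\frac a{1+a}\A u\Big)&=\frac a{1+a}\A\dl u
+\frac{\dl a\,\A u'}{(1+a)(1+a')}.
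\end{align*}
We remove the coefficients by \eqref{p1}. We then use \eqref{p2} on the three
terms containing an undifferentiated factor $\dl Z$ or $\dl a$, and \eqref{p1} on
the other two. The result is
\[
\|g\|_*\lesssim\alpha\|\nabla\dl Z\|_*+(\alpha^2+\beta)\|\nabla\dl a\|_*
+r\|\nabla^2\dl u\|_* .
\]
Combining these bounds and using \eqref{split}, we get
\[
[F]\lesssim(\alpha^2+\beta)\|(\dl a,\dl n)\|+\alpha\|\nabla\dl Z\|_*
+r\|\nabla^2\dl u\|_* .
\]
Hence $\int_0^T[F]\,dt\lesssim r\|\dl U\|_{X_T}$ by \eqref{weak} and \eqref{ab}.
Proposition \ref{lin} shows that $\|\dl U\|_{X_T}$ is finite and
$\lesssim[\dl U(0)]+r\|\dl U\|_{X_T}$. It remains to take $r$ small.
\end{proof}

The critical bound now follows from translation invariance.

\begin{Proposition}\label{apriori}
There are $\eta,\Gamma>0$ with the following property. Let $T<\infty$, and let
$U\in\BB_T$ solve \eqref{eJ} or come from a solution of \eqref{e1}. If
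$E(U(0))\le\eta$, then
\begin{equation}\label{bound}
\|U\|_{\BB_T}\le\|U\|_{X^1_T}\le\Gamma E(U(0))\le r/2 .
\end{equation}
\end{Proposition}

\begin{proof}
Suppose first that $\|U\|_{\BB_T}\le r$, so that $U$ solves \eqref{eJ} in either
case. Let $U^\ep$ be the translate of $U$ by $\ep$ in the variable $x_i$. Both
$0$ and $U^\ep$ solve \eqref{eJ} and have norm at most $r$. By Proposition
\ref{stab},
\[
\|U\|_{X_T}\lesssim[U(0)],\qquad
\Big\|\frac{U^\ep-U}\ep\Big\|_{X_T}
\lesssim\Big[\frac{U^\ep(0)-U(0)}\ep\Big]\le[\partial_iU(0)] .
\]
As $\ep\to0$, the $q$th block of $(U^\ep-U)/\ep$ tends to $\partial_iU_q$ in
$L^\infty_T(L^2)$. Fatou's lemma for the sum over $q$ gives
$\|\partial_iU\|_{X_T}\lesssim[\partial_iU(0)]$. By \eqref{key}, we conclude that
$\|U\|_{X^1_T}\le\Gamma E(U(0))$ for a constant $\Gamma\ge1$.

Now take $\eta\le r/(2\Gamma)$ and drop the extra assumption. The function
$t\mapsto\|U\|_{\BB_t}$ is continuous and starts from $E(U(0))\le r/2$. By the
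first part, applied on $[0,t]$, it takes no value in $(r/2,r]$. So it never
exceeds $r/2$, and the first part applies on $[0,T]$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{MT}]
\textbf{Step 1: Approximation.}
With $J=J_k$, \eqref{eJ} is an ordinary differential equation in $J_kL^2$. On this
space all the Besov norms above are equivalent to the $L^2$ norm, which controls
every derivative in $L^2\cap L^\infty$. The vector field is therefore Lipschitz
on bounded subsets of $\{\|a\|_\infty<\frac34\}$. Let $U^k$ be the maximal
solution in this open set with $U^k(0)=J_kU_0$. Since $E(J_kU_0)\le E(U_0)$,
Proposition \ref{apriori} shows that $U^k$ stays bounded, with
$|a^k|\le\frac12$. Thus $U^k$ is global, and
\begin{equation}\label{unif}
\|U^k\|_{X^1_T}\le\Gamma E(U_0)\qquad\text{for all $k$ and $T$.}
\end{equation}

\textbf{Step 2: Passage to the limit.}
We use the Aubin--Lions--Simon lemma \cite[Corollary 4]{S}. It states that if
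$Y_0\subset Y\subset Y_1$ are Banach spaces and the first embedding is compact,
then a bounded sequence in $L^2_T(Y_0)$ with time derivatives bounded in
$L^1_T(Y_1)$ is relatively compact in $L^2_T(Y)$.

Fix $T<\infty$ and a ball $\Omega$. By \eqref{strong} and \eqref{NL1}, $U^k$ is
bounded in $L^2_T(H^{\frac32}(\Omega))$ and $\partial_tU^k$ is bounded in
$L^1_T(L^2(\Omega))$. A diagonal subsequence therefore converges to some $U$ in
$L^2_T(H^1(\Omega))$ for all $T$ and $\Omega$, almost everywhere, and weakly-$*$
in $L^\infty(0,\infty;L^3)$. By weak lower semicontinuity for each block and
Fatou's lemma, $U$ satisfies \eqref{unif}.

Locally in space and time, $Z^k\to Z$ strongly in $L^2$ and
$\nabla Z^k\to\nabla Z$ weakly in $L^2$. The coefficients $G(a^k,n^k)$ converge
boundedly and almost everywhere. So each product $G\,Z\,\nabla Z$ passes to the
limit. The remaining term of $\N$ does too, because
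\[
\frac a{1+a}\,\partial_i\partial_ju
=\partial_i\Big(\frac a{1+a}\,\partial_ju\Big)
-\frac{\partial_ia\,\partial_ju}{(1+a)^2}.
\]
Finally, for $\varphi\in C_c^\infty([0,\infty)\times\R^3)$, \eqref{NL1} gives
\[
\Big|\iint\big((1-J_k)\N(U^k)\big)\cdot\varphi\,dx\,dt\Big|
\lesssim\sup_t\|(1-J_k)\varphi(t)\|_{\dot H^{-1/2}}\longrightarrow0 .
\]
Since $J_kU_0\to U_0$ in $B$, the limit is a weak solution of \eqref{e2} with
initial value $U_0$.

By the equation, $\partial_tU\in L^1_T(B)$. Thus each $U_q$ is continuous in $L^2$
and $U(0)=U_0$. As $\|U\|_{X^1_T}$ is finite, the series $\sum_qU_q$ converges for
the norm $E$, uniformly on $[0,T]$. Hence $U\in\BB$ and
$\|U\|_\BB\le\Gamma E(U_0)\le r_0$. In particular $(\rho,u,d)$ solves
\eqref{e1}--\eqref{ic}.

\textbf{Step 3: The constraint.}
Let $\phi=|d|^2-1=2\hat d\cdot n+|n|^2$. By \eqref{p1}, $\phi\in C([0,T];B)$ and
$\nabla\phi\in L^2_T(B)$. The equation for $d$ gives
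\[
\partial_t\phi-\theta\Delta\phi=-u\cdot\nabla\phi+2\theta|\nabla n|^2\phi,
\qquad\phi(0)=0 .
\]
Apply Proposition \ref{lin} to $(0,0,\phi\hat d)$, with $v=0$ and $J$ the
identity. For the finite quantity
$m=\|\phi\|_{L^\infty_T(B)}+\|\nabla\phi\|_{L^2_T(B)}$, we obtain from
\eqref{weak}, \eqref{p1} and \eqref{strong} that
\[
m\lesssim\int_0^T\big(\|\nabla u\|\|\nabla\phi\|+\|\nabla^2n\|^2\|\phi\|\big)dt
\lesssim\eta\,m .
\]
After decreasing $\eta$ if necessary, $m=0$ for every $T$. Thus $|d|=1$.
\end{proof}

\section{Uniqueness}

Let $U,U'\in\BB$ come from two solutions of \eqref{e1}--\eqref{ic} with the same
data, where $E(U_0)\le\eta$. Neither solution is assumed to be small. By
Proposition \ref{apriori}, both have norm at most $r/2$ in $\BB_T$ for every
$T<\infty$, and so both solve \eqref{e2}. Proposition \ref{stab}, with $J$ the
identity, gives $\|U-U'\|_{X_T}=0$. Hence $U=U'$, and Theorem \ref{MT} is proved.
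\qed

\end{document}
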